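\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Zi}{Z_{\mathrm{inst}}}

\title[A lattice sum for the second integrated correlator]{An exact lattice sum for the second integrated correlator of $\mathcal N=4$ super Yang--Mills theory}
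\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an exact formula for the second integrated correlator $\cH_N(\tau)$ of $SU(N)$ $\mathcal N=4$ super Yang--Mills theory, that is, for the fourth mass derivative of the logarithm of Pestun's partition function. For every $N$ and every coupling $\tau$, it is the sum of a constant, eight times the first integrated correlator, and a four-dimensional lattice sum whose kernel is an explicit rational function. A lattice sum representation was suggested by the cancellation of holomorphic cusp forms in the first orders of the $1/N$ expansion, and Alday, Chester, Dorigoni, Green, and Wen left open the problem of finding a formula at finite $N$.
\end{abstract}

\maketitle

\section{Introduction}

The second integrated correlator $\cH_N$ is a function on the upper half-plane, defined by a matrix integral that contains a sum over $N$-tuples of partitions. We evaluate it as a lattice sum. To give the simplest case, put $y=\im\tau$, $V=t_1t_2+t_2t_3+t_3t_1$, $\cD=\sum_k t_k\partial_{t_k}$, and
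\[
\Theta(t)=\sum_{\substack{p_1,p_2,p_3\in\Z\tau+\Z\\ p_1+p_2+p_3=0}}\exp\Big(-\frac{\pi}{y}\sum_{k=1}^3t_k|p_k|^2\Big).
\]
For $N=2$ our formula reads
\begin{equation}\label{eq:N2}
\begin{split}
\cH_2(\tau)={}&36\zeta(3)+8\,\cC_2(\tau)\\
&+4\int_{\R_+^3}\Theta(t)\,(\cD+2)^2\Big[\sum_{i<j}\frac{1+V-3(t_i+t_j)}{(1+V+t_i+t_j)^3}-\frac1{(1+V)^2}\Big]dt ,
\end{split}
\end{equation}
where
\[
\cC_2(\tau)=\frac12\sum_{p\in\Z\tau+\Z}\int_0^\infty\frac{9t-30t^2+9t^3}{(1+t)^5}\,e^{-\pi t|p|^2/y}\,dt
\]
is the first integrated correlator, in the form found by Dorigoni, Green, and Wen \cite{DGW1}.

The two correlators are integrals of the four-point function of the stress tensor multiplet \cite{BCPW,CP}. In terms of the partition function $Z_N(m,\tau)$ of the mass-deformed theory on the four-sphere, and the hyperbolic Laplacian $\Delta_\tau=4y^2\partial_\tau\partial_{\bar\tau}$, they are
\begin{equation}\label{eq:CH}
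\cC_N=\tfrac14\Delta_\tau\partial_m^2\log Z_N\big|_{m=0},\qquad \cH_N=\partial_m^4\log Z_N\big|_{m=0}.
\end{equation}

The large-$N$ expansion of $\cH_N$ contains generalized Eisenstein series, the modular solutions of $(\Delta_\tau-s(s+1))f=E_aE_b$ \cite{CGPWW}. By the convolution identities of Fedosova, Klinger-Logan, and Radchenko \cite{FKR}, the Fourier coefficients of these series involve holomorphic cusp forms. In the combinations that occur in $\cH_N$, however, the cusp forms cancel. Alday, Chester, Dorigoni, Green, and Wen \cite{ACDGW} checked this up to order $N^{-7}$ and found that the surviving combinations are integrals of $\Theta$. This raised the question, discussed in \cite[\S1.2]{ACDGW} and \cite[\S5.2]{DGW2}, of whether $\cH_N$ itself has such a representation at finite $N$. Theorem~\ref{thm:main} shows that it does.

We now give the definitions. Let $q=e^{2\pi i\tau}$ and $\Pi(a)=\prod_{i<j}a_{ij}$, where $a_{ij}=a_i-a_j$. Let $\langle\,\cdot\,\rangle$ be the mean for the probability measure on $\R^N$ proportional to $\Pi(a)^2e^{-2\pi y|a|^2}da$. Up to a factor independent of $m$, Pestun's formula (\cite{P}, \cite[(2.1)]{ACDGW}) is
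\begin{equation}\label{eq:pestun}
Z_N=\frac1{H(m)^{N-1}}\Big\langle\prod_{i\ne j}\frac{H(a_{ij})}{H(a_{ij}+m)}\,|\Zi(ia)|^2\Big\rangle,\qquad
H(z)=\prod_{n\ge1}\Big(1+\frac{z^2}{n^2}\Big)^ne^{-z^2/n}.
\end{equation}
Here $\Zi$ is the value at $b=1$, $\mu=m^2$ of Nekrasov's sum over $N$-tuples of Young diagrams \cite{Nek},
\begin{equation}\label{eq:nek}
\Zi(A)=\sum_{Y_1,\dots,Y_N}q^{\sum|Y_i|}\prod_{i,j=1}^N\prod_{\square\in Y_i}\Big(1-\frac{1+\mu}{w_{ij}(b+b^{-1}-w_{ij})}\Big),
\end{equation}
with $w_{ij}=A_{ij}+(\mathrm{arm}_{Y_i}(\square)+1)b-\mathrm{leg}_{Y_j}(\square)/b$. The singularities of the individual terms at $b=1$ cancel in the coefficient of each $q^n$ (see \cite[\S1.1]{LF}). As usual, the derivatives in \eqref{eq:CH} are taken under the integral sign and term by term. Thus $\cC_N$ and $\cH_N$ are series in $q$ and $\bar q$ whose coefficients are functions of $y$.

The kernel of our lattice sum is built from the function
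\[
\Phi_N(z)=e^{-|z|^2/2}\,\frac{\int_{\R^N}\Pi(a-iz)\Pi(a-i\bar z)e^{-|a|^2/2}da}{\int_{\R^N}\Pi(a)^2e^{-|a|^2/2}da},\qquad z\in\C^N,
\]
which is a polynomial times a Gaussian. Define $I_N$ by $I_N(|z|^2)=N(N-1)\Phi_N(z,-z,0,\dots,0)$ for $z\in\C$, and set
\begin{align*}
K_N(S,V)&=2\int_0^\infty\lambda\,I_N(S\lambda)\,e^{-(1+V)\lambda}\,d\lambda,\\
T_N(t)&=\frac{24}{\pi^2V^2}\binom N3\int_{\C^2}\vartheta\sin\vartheta\;\Phi_N(z_1,z_2,z_3,0,\dots,0)\,e^{-\sum t_k|z_k|^2/V}d^2z_1\,d^2z_2,
\end{align*}
where $z_3=-z_1-z_2$, $\vartheta=\im(\bar z_1z_2)$, and $T_2=0$. Finally, let
\begin{equation}\label{eq:B}
B_N(t)=T_N(t)+\sum_{1\le i<j\le3}K_N(t_i+t_j,V)-K_N(0,V).
\end{equation}
This is a symmetric rational function with rational coefficients (Proposition~\ref{prop:kernel}).

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $\im\tau>0$. The series defining $\cH_N(\tau)$ converges absolutely, and
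\begin{equation}\label{eq:main}
\cH_N(\tau)=12(N^2-1)\zeta(3)+8\,\cC_N(\tau)+\int_{\R_+^3}\Theta(t)\,(\cD+2)^2B_N(t)\,dt .
\end{equation}
The integral converges absolutely, so it may be interchanged with the lattice sum.
\end{theorem}

The theorem is an identity at fixed $N$; we do not derive the $1/N$ expansion from it here. For the proof we let $b$ vary and expand around the point $\mu=0$, where all instanton terms vanish. The second-order term turns out to be a sum over the edges of the Farey tessellation. The contribution of an edge is the jump of $B_N$ across it, so the sum telescopes to an integral over one triangle, the cone $\R_+^3$.

The rest of the introduction reviews earlier work and gives a corollary and an example. Section~\ref{sec:kernel} establishes the properties of $B_N$. In Section~\ref{sec:proof} we evaluate the integrals attached to an edge, expand \eqref{eq:nek} to second order, and then prove Theorem~\ref{thm:main} and its corollary.

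\subsection{Related Results}
The term of order $m^2$ in \eqref{eq:nek} was found in \cite{CGPWW0}. The lattice sum for $\cC_N$ is due to Dorigoni, Green, and Wen \cite{DGW1} (see also \cite{DGWX}), and it reappears below in \eqref{eq:DF1}. For $\cH_N$, Chester and Pufu \cite{CP} computed the perturbative part at finite $N$; see \cite{AHK} for higher mass derivatives of this part when $N=2$. The modular expressions in \cite{CGPWW,ACDGW,DGW2} concern individual orders in $1/N$. We know of no earlier modular formula for $\cH_N$ at any finite $N\ge2$.

Integrals of $\Theta$ over $\R_+^3$ arose in two-loop supergravity \cite{GV,GRV}, and we take from there the method of deriving Laplace equations for them. Their relation to the cusp forms of \cite{FKR} is studied in \cite{DGW2}. The parameter $b$ is the squashing parameter of \cite{HH}, and \eqref{eq:reduce} below is a form of a relation between mass and squashing derivatives observed in \cite{CP}. Our main input on \eqref{eq:nek} is the residue formula of Sysoeva and Bykov \cite{SB}. The functions \eqref{eq:f} are modelled on the perturbation series of the elliptic Calogero--Sutherland operator \cite{La}, whose link with instanton counting is known \cite{Ne}, although we use no result of this kind. The unfolding follows the orbit method of \cite{DKL}, and the telescoping is in the spirit of \cite{Z}.

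\subsection{Corollaries and Examples}
Every term on the right of \eqref{eq:main} is invariant under $\mathrm{SL}_2(\Z)$. The formula also yields a Laplace equation. Let $\Delta_t$ be the hyperbolic Laplacian in the variable $(t_3+i\sqrt V)/(t_2+t_3)$ at fixed $V$.

\begin{corollary}\label{cor:laplace}
For every $N\ge2$,
\[
\Delta_\tau\big(\cH_N-8\,\cC_N\big)=\frac{96}{N^2-1}\,\cC_N^2+\int_{\R_+^3}\Theta(t)\,\Delta_t(\cD+2)^2B_N(t)\,dt .
\]
\end{corollary}

The same quadratic term, with the same constant $96/(N^2-1)$, was found in \cite[(1.12)]{ACDGW} by inspecting the terms of the $1/N$ expansion that are bilinear in Eisenstein series. This is an independent check on \eqref{eq:main}.

For $N=2$ we have $I_2(\lambda)=2(1-2\lambda)e^{-\lambda}$, which gives \eqref{eq:N2}. For $N=3$, with $z=S/(1+S+V)$ and $U=t_1+t_2+t_3$, the Gaussian integrals give
\begin{align*}
K_3&=\frac{12(1-6z+9z^2-8z^3)}{(1+S+V)^2},\\
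T_3&=\frac{24(2-3V-3V^2+2V^3-2U^3+9UV-27t_1t_2t_3)}{(1+U+V)^5}-\frac{36(1-4V+V^2)}{(1+U+V)^4}.
\end{align*}

\section{The rational kernel}\label{sec:kernel}

From now on we drop the index $N$ from $\Phi,I,K,T,B$, and implied constants may depend on $N$ and $\tau$. The letters $\alpha,\beta$ denote roots $e_i-e_j\in\Z^N$ with $i\ne j$, and $A=ia$. We identify $(t_1,t_2,t_3)$ with the matrix
\[
t=\begin{pmatrix}t_{11}&t_{12}\\t_{12}&t_{22}\end{pmatrix}=\begin{pmatrix}t_1+t_3&t_3\\t_3&t_2+t_3\end{pmatrix},\qquad \det t=V .
\]
Let $\cP$ be the cone of positive definite matrices and $\cP^+$ its half $t_{12}>0$. Let $\bar t$ be $t$ with the sign of $t_{12}$ changed. In the coordinates $S=t_{22}$, $\xi=t_{12}/S$, $Y=V/S$ we have $dt=dS\,dV\,d\xi=S\,dS\,dY\,d\xi$.

Let $(P,Q)$ be the bilinear form $\int PQ\,e^{-|a|^2/2}da$, normalized by $(\Pi,\Pi)=1$. The transpose of $\partial_j=\partial/\partial a_j$ is $\partial_j^*=a_j-\partial_j$. On antisymmetric functions, the lowest eigenspace of $\sum\partial_j^*\partial_j$ is spanned by $\Pi$. We say that an eigenfunction has \emph{level} $\ell$ if its eigenvalue exceeds that of $\Pi$ by $\ell$. For $u,v\in\C$ put
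\[
W_\alpha(u,v)=e^{-uv}e^{-iv\alpha\cdot\partial^*}e^{-iu\alpha\cdot\partial},\qquad W(u,v)=\sum_\alpha W_\alpha(u,v).
\]
The transpose of $W(u,v)$ is $W(v,u)$, and $(\Pi,W(u,v)\Pi)=I(uv)$. On functions of $A$,
\begin{equation}\label{eq:W}
(W_\alpha(u,v)P)(A)=e^{-v(\alpha\cdot A+u-v)}P\big(A+(u-v)\alpha\big).
\end{equation}

For $u,v\in\C^2$ write $\lambda_k=u_kv_k$, $w=u_1v_2$, and $w'=u_2v_1=\lambda_1\lambda_2/w$. If $j=\alpha\cdot\beta$, then
\begin{equation}\label{eq:pair}
\begin{split}
&(\Pi,W_\alpha(u_1,v_1)W_\beta(u_2,v_2)\Pi)\\
&\qquad=e^{-\lambda_1-\lambda_2-jw}\big(\Pi(a-iv_1\alpha-iv_2\beta),\Pi(a-iu_1\alpha-iu_2\beta)\big).
\end{split}
\end{equation}
Derivatives of $\Pi$ of different orders are orthogonal, so the last factor lies in $\Q[\lambda_1,\lambda_2,w,w']$. Define
\begin{equation}\label{eq:g}
g(\lambda_1,\lambda_2,w)=(\Pi,W(u_1,v_1)W(u_2,v_2)\Pi)-I(\lambda_1)I(\lambda_2).
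\end{equation}
By transposition, $g$ is symmetric in $\lambda_1,\lambda_2$. The component of level $\ell$ of the antisymmetric function $W(u_2,v_2)\Pi$ is $v_2^\ell$ times a function of $\lambda_2$, and it contributes the power $w^\ell$ to \eqref{eq:g}. Hence the expansion of $g$ in $w$ contains only positive powers.

For a function $G$ of $(u,v)$ and $t\in\cP$, put
\[
\cJ G(t)=\frac1{\pi^2V^2}\int_{\C^2}(z_2\bar z_1-z_1\bar z_2)\,G(z,\bar z)\,e^{-z^Tt^{-1}\bar z}\,d^2z_1\,d^2z_2 .
\]
Differentiating the Gaussian integral $\pi^2/\det(t^{-1}+X)$ in $X_{12}$ and $X_{21}$ gives
\begin{equation}\label{eq:gauss}
\cJ\big[e^{-u^TXv}\big]=\frac{X_{21}-X_{12}}{\det(1+tX)^2},\qquad \det(1+tX)=1+\tr(tX)+V\det X .
\end{equation}

\begin{proposition}\label{prop:kernel}
The function $B$ is symmetric and belongs to $\Q(t_1,t_2,t_3)$. For $t\in\cP$ and $S\ge0$,
\begin{equation}\label{eq:bounds}
\begin{gathered}
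T(t)\ll(1+\tr t+V)^{-2},\qquad K(S,V)\ll(1+S+V)^{-2},\\
K(S,V)-K(0,V)\ll S(1+V)^{-3}.
\end{gathered}
\end{equation}
These bounds persist when $t$ is replaced by $t/b^2$ on the left, for complex $b$ near $1$, and when $\Delta_t$ is applied. The function $J=\cJ g$ satisfies
\begin{equation}\label{eq:jump}
J(t)=B(t)-B(\bar t).
\end{equation}
\end{proposition}

\begin{proof}
Let $J_j$ be the transform of the sum of \eqref{eq:pair} over the pairs with $\alpha\cdot\beta=j$. At $(u,v)=(z,\bar z)$, the expression \eqref{eq:pair} equals $e^{ij\vartheta}\Phi(z_1\alpha+z_2\beta)$ with $\vartheta=\im(\bar z_1z_2)$. Since $\Phi$ is invariant under conjugation,
\[
J_j(t)=-\frac{2}{\pi^2V^2}\sum_{\alpha\cdot\beta=j}\int_{\C^2}\vartheta\sin(j\vartheta)\,\Phi(z_1\alpha+z_2\beta)\,e^{-z^Tt^{-1}\bar z}\,d^2z_1\,d^2z_2 .
\]
Thus $J_0=0$, and likewise $\cJ[I(\lambda_1)I(\lambda_2)]=0$. Replacing $z_2$ by $-z_2$ shows that $J_j(t)=-J_{-j}(\bar t)$.

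There are $12\binom N3$ pairs with $j=-1$. For each of them, the nonzero coordinates of $z_1\alpha+z_2\beta$ are $\pm(z_1,z_2-z_1,-z_2)$. Moreover $Vz^Tt^{-1}\bar z=t_2|z_1|^2+t_3|z_2-z_1|^2+t_1|z_2|^2$. As $\Phi$ is even and symmetric, $T$ is symmetric and $J_{-1}=T$.

The pairs with $j=-2$ sum to $e^{w-w'}I((u_1-u_2)(v_1-v_2))$. If $I(\lambda)$ is replaced by $e^{-c\lambda}$, then \eqref{eq:gauss} gives $2(1+c(t_1+t_2)+V)^{-2}$. Differentiating in $c$ at $c=1$, we get $J_{-2}=K(t_1+t_2,V)$. The other three terms of \eqref{eq:B} are $K(t_{11},V)$, $K(t_{22},V)$, and $-K(0,V)$. They are even in $t_{12}$, which proves \eqref{eq:jump}.

The function $K$ is a rational linear combination of the $S^k(1+S+V)^{-k-2}$ with $k\ge0$, and its bounds follow. By \eqref{eq:pair}, $T$ is a rational linear combination of derivatives of \eqref{eq:gauss} at $X=\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$. In a complex neighbourhood of this matrix $|\det(1+tX)|\gg1+\tr t+V$, so Cauchy's estimate bounds $T$. Both arguments apply to $t/b^2$. They also apply after $\Delta_t$, because $\ell=\tr(tX)$ satisfies $\Delta_t\ell=2\ell$ and $\nabla\ell\cdot\nabla\ell=\ell^2-V\det(X+X^T)$.
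\end{proof}

By Poisson summation,
\[
\Theta=\sum_{\br,\bs\in\Z^2}\Theta_{\br,\bs},\qquad
\Theta_{\br,\bs}(t)=\frac{y}{\sqrt V}\,e^{-\pi y(\br^Tt\br+\bs^Tt^{-1}\bs)+2\pi i\,\br\cdot\bs\re\tau}.
\]
To $(\br,\bs)\ne0$ we attach a \emph{cusp}, that is, a boundary ray $\R_+cc^T$ of $\cP$ with $c\in\Q^2\smallsetminus\{0\}$. We take $c\perp\br$ if $\br\neq0$, and $c=\bs$ if $\br=0$. Let $\eta(\br,\bs)$ be $1$, $\frac12$, or $0$ according as $c_1c_2$ is negative, zero, or positive.

\begin{lemma}\label{lem:conv}
The following expressions have integrable and summable majorants, independent of $b$ in a complex neighbourhood of $1$:
\[
\sum_{\br,\bs}\int_{\R_+^3}|B(t/b^2)\,\Theta_{\br,\bs}(t)|\,dt,\qquad
\sum_{(\br,\bs)\ne0}\eta(\br,\bs)\int_{\cP^+}|J(t/b^2)\,\Theta_{\br,\bs}(t)|\,dt .
\]
In the first, $B$ may be replaced by $\Delta_tB$.
\end{lemma}

\begin{proof}
We have $\sum_{\bs}|\Theta_{\br,\bs}|=e^{-\pi y\br^Tt\br}\sum_{d\in\Z^2}e^{-\pi d^Ttd/y}$. Since $d^Ttd=Yd_1^2+S(d_2+\xi d_1)^2$, the sum over $d$ is $\ll(1+S^{-1/2})(1+Y^{-1/2})$, and so is the sum over $\br$.

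In the first integral we may assume that $t_1\ge t_2,t_3$. Then $0<\xi<1$, $Y\asymp t_1$, and $Y\ge S/2$. By \eqref{eq:bounds} the integral is
\[
\ll\iint_{Y\ge S/2}(1+S)(1+Y^{-1})\Big(\frac1{(1+Y+SY)^2}+\frac{S}{(1+SY)^3}\Big)dS\,dY<\infty .
\]

On $\cP^+$ we have $J(t/b^2)\ll\Omega(t):=(1+V+t_{11}+t_{22}-2t_{12})^{-2}$. If $r_1r_2>0$, use $\Omega\le1$, $\br^Tt\br\ge r_1^2t_{11}+r_2^2t_{22}$, and $\int_\cP e^{-\tr(tX)}dt=\frac\pi2(\det X)^{-3/2}$. These terms contribute
\[
\ll\sum_{r_1,r_2\ge1}\sum_d(r_1^2r_2^2+r_1^2d_2^2+r_2^2d_1^2)^{-3/2}\ll\sum_{r_1,r_2\ge1}(r_1r_2)^{-2}.
\]
If $r_1=0\ne r_2$, use $\Omega\le(1+Y+S(1-\xi)^2)^{-2}$ and integrate over $\xi$. These terms contribute
\[
\ll\int_0^\infty(1+S^{-1/2})e^{-yS}dS\int_0^\infty(1+Y^{-1/2})(1+Y)^{-3/2}dY .
\]
The case $r_2=0\neq r_1$ is symmetric. Finally, $t\mapsto t/V$ preserves $\cP^+$ and the measure $\Omega V^{-1/2}dt$. It takes the majorant of the term $(0,\bs)$ to that of the term $((s_2,-s_1),0)$, which has already been counted.
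\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $b>0$ be close to $1$. For $x=(r,s)$ put $\kappa_x=\kappa_{r,s}=rb+s/b$. For $x$ and $x'=(r',s')$ with nonnegative entries, define
\begin{equation}\label{eq:f}
\begin{split}
f_x(A)&=\sum_\alpha\frac1{\alpha\cdot A+\kappa_x}\,\frac{\Pi(A+s\alpha/b)}{\Pi(A)},\\
f_{x,x'}(A)&=\sum_{\alpha,\beta}\frac{s'/b}{(\alpha\cdot A+\kappa_x)\,E_{\nu,n}}\,\frac{\Pi(A+\nu/b)}{\Pi(A)},
\end{split}
\end{equation}
where $\nu=s\alpha+s'\beta$, $n=rs+r's'$, and
\begin{equation}\label{eq:E}
E_{\nu,n}=\frac{\nu\cdot A}{b}+\frac{|\nu|^2}{2b^2}+n
=\frac sb(\alpha\cdot A+\kappa_x)+\frac{s'}b\big(\beta\cdot(A+s\alpha/b)+\kappa_{x'}\big).
\end{equation}
These functions are symmetric and even, hence real for $A=ia$, and $f_{(0,0)}=0$. We abbreviate $f_{(r,s)}$ to $f_{r,s}$ and put $h_{x,x'}=f_{x,x'}+f_{x',x}-f_xf_{x'}$. If $s<0$, we replace $s$ by $|s|$ in $f$ and $h$. Let $q_x=q^{rs}$ for $s\ge0$ and $q_x=\bar q^{\,r|s|}$ for $s<0$. Finally, put $\eta_0=\frac12$, $\eta_r=1$ for $r>0$, and
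\[
\psi(t)=\int_0^\infty I(t\lambda)e^{-\lambda}d\lambda,\qquad
\theta_x(t)=\sqrt{y/t}\;e^{-\pi y(r^2t+s^2/t)+2\pi irs\re\tau}.
\]

We begin with two integral identities.

\begin{lemma}\label{lem:laplace}
For $p\in\C^2$ with $\re p_1,\re p_2>0$,
\[
\int_{\cP^+}J(t)\,e^{-p^Tt\bar p}\,dt=\int_{\R_+^4}g\big(\lambda_1,\lambda_2,\min(w,w')\big)\,e^{-u\cdot p-v\cdot\bar p}\,du\,dv .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pair}, $g$ is a linear combination of the functions $\lambda_1^{k_1}\lambda_2^{k_2}e^{-\lambda_1-\lambda_2}w^ke^{-jw}$ with $k_1,k_2\ge0$, $k\in\Z$, and $|j|\le2$. Since $g$ contains only positive powers of $w$, we may discard the other powers from each $w^ke^{-jw}$. What remains is, up to sign, a derivative in $\gamma$ of $e^{-\gamma w}-1$ at $\gamma=j$, or an iterated integral of it from $0$ to $j$. So it suffices to treat
\[
g=e^{-c_1\lambda_1-c_2\lambda_2}(e^{-\gamma w}-1),\qquad \cJ g=\frac{-\gamma}{\det(1+tX)^2},\qquad X=\begin{pmatrix}c_1&\gamma\\0&c_2\end{pmatrix},
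\]
with $c_k\ge1$ and $|\gamma|\le2$. In this range both integrands decay exponentially, so we may differentiate in the parameters. By analytic continuation we may also replace $p,\bar p$ by independent vectors $p,p'\in\R_+^2$.

Put $\ell_k=c_ku_k+p_k'$ and $Q=u_1\ell_1+u_2\ell_2+\gamma u_1u_2$. On the right, integrate over $v$ in the regions $w<w'$ and $w>w'$. This gives $e^{-u\cdot p}$ times
\[
\frac{u_2}{\ell_1Q}+\frac{u_1}{\ell_2Q}-\frac1{\ell_1\ell_2}=-\frac{\gamma u_1u_2}{\ell_1\ell_2Q}.
\]
On the left, use $u=tp'$ and $t_{12}$ as coordinates. Then $dt=du\,dt_{12}/(p_1'p_2')$ and $V=(u_1u_2-t_{12}\,u\cdot p')/(p_1'p_2')$. So $t_{12}$ runs from $0$ to $u_1u_2/(u\cdot p')$. On this interval $\det(1+tX)$ is an affine function, with end values $\ell_1\ell_2/(p_1'p_2')$ and $Q/(u\cdot p')$. The integral of its inverse square is the length of the interval divided by the product of the end values. This gives the same result.
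\end{proof}

\begin{lemma}\label{lem:edge}
For $x\in\Z_{\ge0}\times\Z$,
\begin{equation}\label{eq:rank1}
b\int_0^\infty\psi(t)\,\theta_x(b^2t)\,dt=q_x\langle f_x\rangle .
\end{equation}
If $x_k=(r_k,s_k)\in\Z_{\ge0}\times\Z$ are not both zero and $\eta(\br,\bs)\ne0$, then
\begin{equation}\label{eq:rank2}
b^2\int_{\cP^+}J(t)\,\Theta_{\br,\bs}(b^2t)\,dt=q_{x_1}q_{x_2}\big(\Cov(f_{x_1},f_{x_2})+\mathbf 1_{s_1s_2>0}\langle h_{x_1,x_2}\rangle\big),
\end{equation}
where $\Cov$ is the covariance for $\langle\,\cdot\,\rangle$.
\end{lemma}

\begin{proof}
We allow real $r_k,s_k$ and first assume $r_k>0$. The phases of the two sides agree, so take $\re\tau=0$. Put $\rho=b\br$ and $\sigma=\bs/b$. Both sides scale in the same way under $(y,\rho,\sigma,a)\mapsto(y/c^2,c\rho,c\sigma,ca)$, so take $4\pi y=1$. Then $\langle\varphi\rangle=(\Pi,\varphi\Pi)$. Set $\re p=\rho/2$ in Lemma~\ref{lem:laplace} and apply Fourier inversion in $\im p$. The left side of \eqref{eq:rank2} becomes
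\begin{equation}\label{eq:slice}
\int_{u,v\in\R_+^2,\ u-v=\sigma}g\big(\lambda_1,\lambda_2,\min(w,w')\big)\,e^{-\rho\cdot(u+v)/2}\,dv .
\end{equation}
This is even in $\sigma$. For $\sigma_k\ge0$, formula \eqref{eq:W} gives
\begin{equation}\label{eq:Wf}
\int_0^\infty e^{-\rho_k(2v+\sigma_k)/2}\,W(v+\sigma_k,v)\Pi\,dv=q_{x_k}f_{x_k}\Pi .
\end{equation}
So the subtracted term in \eqref{eq:g} contributes $-q_{x_1}q_{x_2}\langle f_{x_1}\rangle\langle f_{x_2}\rangle$ to \eqref{eq:slice}.

For the other term, note that $w<w'$ means $\sigma_1v_2<\sigma_2v_1$. If $\sigma_1\le0\le\sigma_2$, then $w\le w'$ throughout. Transposing $W(u_1,v_1)$ and using \eqref{eq:Wf} twice, we get $q_{x_1}q_{x_2}\langle f_{x_1}f_{x_2}\rangle$. If $\sigma_1,\sigma_2>0$, we use \eqref{eq:W}, \eqref{eq:E}, and
\[
\iint_{0<\sigma_1v_2<\sigma_2v_1}e^{-\ell_1v_1-\ell_2v_2}\,dv=\frac{\sigma_2}{\ell_1(\sigma_1\ell_1+\sigma_2\ell_2)} .
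\]
The region $w<w'$ gives $q_{x_1}q_{x_2}\langle f_{x_1,x_2}\rangle$, and the region $w>w'$ gives $q_{x_1}q_{x_2}\langle f_{x_2,x_1}\rangle$. This proves \eqref{eq:rank2} for $r_k>0$.

The remaining cases follow by letting $r_k\to0$. The left side converges by Lemma~\ref{lem:conv}, since $|\Theta_{\br,\bs}|$ increases on $\cP^+$ as $r_k$ decreases. On the right, all denominators other than $\Pi$ keep a positive real part unless $x_k\to0$. In that case $\Pi f_{x_k}=\Pi\sum_\alpha\rho_k/(\rho_k^2+(\alpha\cdot a)^2)$ tends to $0$ in $L^2$.

Formula \eqref{eq:rank1} follows in the same way from \eqref{eq:Wf} and
\[
\iint_{\R_+^2}e^{-cuv-up-v\bar p}\,du\,dv=\int_0^\infty\frac{e^{-t|p|^2}}{1+ct}\,dt .\qedhere
\]
\end{proof}

We turn to the instanton sum. Write $\mu=-\delta(\delta+b-b^{-1})$ and $M=b+\delta$. We use the following theorem of Sysoeva and Bykov \cite[(3.2)--(3.5)]{SB}, whose mass parameter is $-M$.

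\begin{lemma}[Residue formula]\label{lem:SB}
Let $b^2\notin\Q$. As functions of $A$, the coefficients of $\Zi$ have only simple poles, on the hyperplanes $\alpha\cdot A+\kappa_{r,s}=0$ with $r,s\in\Z_{>0}$. For $\alpha=e_i-e_j$, the residue of $\Zi$ with respect to $\alpha\cdot A$ is $q^{rs}R\,\Zi(\hat A)$, where $\hat A=A+s\alpha/b$ and
\[
R=-M\prod_{\substack{-r<k\le r,\ -s<l\le s\\(k,l)\ne(0,0)}}\Big(1-\frac M{\kappa_{k,l}}\Big)
\prod_{p\ne i,j}\prod_{k=1}^r\prod_{l=1}^s\Big(1-\frac M{A_{ip}+\kappa_{k,l}}\Big)\Big(1-\frac M{A_{pj}+\kappa_{k,l}}\Big).
\]
\end{lemma}

On this hyperplane, the factor of $R$ with index $p$ is the product of $\frac{(z-b-\delta)(z-b^{-1}+\delta)}{z(z-b-b^{-1})}$ over $z=A_{ip}+\kappa_{k,l}$. At $\delta=0$, the products in $R$ and their logarithmic derivatives telescope, and we obtain
\begin{equation}\label{eq:R}
R=-\delta\,\frac{\Pi(\hat A)}{\Pi(A)}\big(1+\delta(\Lambda_1+\Lambda_2)\big)+O(\delta^3),
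\end{equation}
where, with a prime indicating that the two extreme terms are halved,
\begin{align*}
\Lambda_1&=-\sideset{}{'}\sum_{|k|\le r}\frac1{\kappa_{k,s}}+\sum_{p\ne i,j}\ \sideset{}{'}\sum_{0\le k\le r}\Big(\frac1{A_{ip}+\kappa_{k,0}}-\frac1{A_{ip}+\kappa_{k,s}}\Big),\\
\Lambda_2&=\sideset{}{'}\sum_{|l|\le s}\frac1{\kappa_{r,l}}+\sum_{p\ne i,j}\ \sideset{}{'}\sum_{0\le l\le s}\Big(\frac1{A_{ip}+\kappa_{r,l}}-\frac1{A_{ip}+\kappa_{0,l}}\Big).
\end{align*}

For $N=1$ the sum \eqref{eq:nek} equals $\prod_n(1-q^n)^\mu$ \cite{CO}. Put $\tilde Z=\Zi\prod_n(1-q^n)^{-N\mu}$. As $A\to\infty$ along a generic ray, the factors with $i\ne j$ in \eqref{eq:nek} tend to $1$, so $\tilde Z\to1$ coefficientwise.

\begin{proposition}\label{prop:inst}
Let $b^2\notin\Q$ and $n\ge1$. The coefficient of $\delta q^n$ in $\log\tilde Z$ is $-\sum_{rs=n}f_{r,s}$. The coefficient of $\delta^2q^n$ has mean
\[
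b\sum_{rs=n}\langle f_{r,s}\rangle+\frac12\sum_{\substack{r,r'\ge0,\ s,s'\ge1\\ rs+r's'=n}}\eta_r\eta_{r'}\langle h_{x,x'}\rangle ,
\]
where the last sum is the limit as $L\to\infty$ of its truncations $s,s'\le L$.
\end{proposition}

\begin{proof}
A symmetric function cannot have a simple pole along a wall $\alpha\cdot A=0$. A rational function without poles that tends to $0$ along generic rays is zero. The first claim therefore follows from \eqref{eq:R} by comparing residues. In the same way,
\begin{equation}\label{eq:f0}
f_{0,l}=-\sum_\alpha\frac1{\alpha\cdot A+l/b},
\end{equation}
because $A+l\alpha/b$ is the reflection of $A$ in $\alpha$ when $\alpha\cdot A=-l/b$.

Let $Z^{(2)}$ be the coefficient of $\delta^2q^n$ in $\tilde Z$. For large $L$ put
\[
\Sigma_L=b\sum_{rs=n}f_{r,s}+\sum_{\substack{rs+r's'=n\\1\le s,s'\le L}}\eta_r\eta_{r'}f_{x,x'}-\frac12\sum_{rs=n}\sum_{l=1}^Lf_{r,s}f_{0,l}.
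\]
The second claim is equivalent to $\langle\Sigma_L-Z^{(2)}\rangle\to0$. By \eqref{eq:R}, the residue of $Z^{(2)}$ on $\alpha\cdot A+\kappa_{r,s}=0$ is $\Pi(\hat A)/\Pi(A)$ times
\begin{equation}\label{eq:target}
\sum_{r's'=n-rs}f_{r',s'}(\hat A)\quad\text{if }rs<n,\qquad\qquad-\Lambda_1-\Lambda_2\quad\text{if }rs=n .
\end{equation}
We compare this with the residues of $\Sigma_L$, whose poles are simple since $b^2\notin\Q$.

\emph{Step 1: the denominators $\alpha\cdot A+\kappa_x$.} By \eqref{eq:E}, this denominator gives $f_{x,x'}$ the residue $f_{x'}(\hat A)\Pi(\hat A)/\Pi(A)$. For $r=0$ these residues cancel against those of the last sum in $\Sigma_L$. For $0<rs<n$ they give \eqref{eq:target}. For $rs=n$, the three sums together give $\Pi(\hat A)/\Pi(A)$ times
\begin{equation}\label{eq:step1}
b+\frac12\sum_{l=1}^L\big(f_{0,l}(\hat A)-f_{0,l}(A)\big)=b-\Lambda_2-e_{\alpha,s}(A).
\end{equation}
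Here $e_{\alpha,s}=\frac12\sum_{l>L}(f_{0,l}(A+s\alpha/b)-f_{0,l}(A))$, and the equality follows from \eqref{eq:f0} by telescoping. The tail $e_{\alpha,s}$ also telescopes, to a bounded number of terms $\pm\frac12(\beta\cdot A+l/b)^{-1}$ with $l=L+O(1)$.

\emph{Step 2: the denominators $E_{\nu,n}$.} For $\nu\ne0$ the hyperplanes $E_{\nu,n}=0$ are distinct. The coefficient of $\Pi(A+\nu/b)/(\Pi(A)E_{\nu,n})$ in $\Sigma_L$ is
\[
c_\nu=\sum_{\substack{s\alpha+s'\beta=\nu\\ rs+r's'=n}}\frac{\chi(x)\chi(x')\,s'/b}{\alpha\cdot A+\kappa_x},\qquad \chi(r,s)=\tfrac12(\sgn r+\sgn s).
\]
We assume $\max|\nu_i|\le L-n$. Since $\min(s,s')\le n$, the truncation then plays no role. A summand is unchanged by $(\alpha,x)\mapsto(-\alpha,-x)$ and by $(\beta,x')\mapsto(-\beta,-x')$. So we may fix the signs of the roots and let $x,x'$ run over $\Z^2$ with $ss'\ne0$. We evaluate $c_\nu$ on $E_{\nu,n}=0$ according to the number of nonzero coordinates of $\nu$.

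\emph{Four coordinates.} Here $\alpha\cdot\beta=0$. By \eqref{eq:E}, the terms $(\alpha,x,\beta,x')$ and $(\beta,x',\alpha,x)$ cancel, so $c_\nu=0$.

\emph{Three coordinates.} The roots involved are $\pm\alpha_1,\pm\alpha_2,\pm\alpha_3$ with $\sum\alpha_i=0$, and $\nu=\sum k_i\alpha_i$ with distinct integers $k_i$. The terms are indexed by the permutations $(i,j,p)$ of $(1,2,3)$ and the integer triples with $\sum r_i=0$ and $\sum r_ik_i=n$. They are
\[
\frac{\chi(r_i,k_i-k_p)\,\chi(r_j,k_j-k_p)}{X_{ij}},\qquad X_{ij}=\frac{b\,\alpha_i\cdot A+r_ib^2+k_i-k_p}{k_j-k_p}.
\]
We have $X_{ij}+X_{ip}=1$ identically, and $X_{ij}+X_{ji}=1$ on $E_{\nu,n}=0$. Hence, for a fixed triple, $X_{ij}^{-1}+X_{ji}^{-1}$ is the same for the three pairs $\{i,j\}$. In the sum of the three numerators the mixed products of signs cancel, leaving
\[
\frac14\sum_{\{i,j\}}\sgn(r_ir_j)+\frac14\sum_{\{i,j\}}\sgn\big((k_i-k_p)(k_j-k_p)\big)=-\frac14+\frac14=0 .
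\]
So again $c_\nu=0$.

\emph{Two coordinates.} Write $\nu=s\alpha$ with $s\ge1$ and $\alpha=e_i-e_j$, and call the summation variables $x_1,x_2$. Consider first the terms in which both roots equal $\alpha$, so that $s_1+s_2=s$. On $E_{\nu,n}=0$ such a term equals $\chi(x_1)\chi(x_2)(s/b)/\kappa_{k,-s}$, where $k=r_1-r_2$. Let $m_k$ be the sum of $\chi(x_1)\chi(x_2)$ over the terms with given $k$.

Let $k\ne0$, and admit for the moment the solutions with $s_1s_2=0$. The solutions then split into families
\[
x_1=(u_{l+1},v_l),\quad x_2=(u_l,-v_{l+1}),\qquad u_l=u_0+lk,\quad v_l=v_0-ls\qquad(l\in\Z).
\]
In a family,
\[
4\chi(x_1)\chi(x_2)=\sgn(u_lu_{l+1})-\sgn(v_lv_{l+1})+\sgn(u_lv_l)-\sgn(u_{l+1}v_{l+1}).
\]
The sum over $l$ is zero: the last two terms telescope, and $\sum_l(\sgn(u_lu_{l+1})-1)=-2$ for every nonconstant arithmetic progression. So $m_k$ is minus the contribution of the solutions with $s_1s_2=0$. These exist only if $r=n/s$ is an integer, and then
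\[
m_k=-\tfrac12\big(\sgn(r+k)+\sgn(r-k)\big).
\]
Terms with $k=0$ also require $s\mid n$, and then $m_0=s-1$.

In the remaining terms the roots are $e_i-e_p$ and $e_p-e_j$, in either order, with $s_1=s_2=s$. They too require $n=rs$. They sum to $-s/b$ times the second part of $\Lambda_1$, because $A_{pj}+\kappa_{k,s}=-(A_{ip}+\kappa_{r-k,0})$ on the hyperplane. Altogether $c_\nu=0$ if $s\nmid n$, while for $n=rs$
\[
E_{\nu,n}=\frac sb(\alpha\cdot A+\kappa_{r,s}),\qquad c_\nu=\frac sb(-\Lambda_1-b).
\]
Adding this residue to \eqref{eq:step1}, we obtain \eqref{eq:target} up to the tail $e_{\alpha,s}$.

\emph{Step 3: the limit.} Put
\[
R_L=\sum_{rs=n}\sum_\alpha\frac{e_{\alpha,s}(A)}{\alpha\cdot A+\kappa_{r,s}}\,\frac{\Pi(A+s\alpha/b)}{\Pi(A)},\qquad Q_L=\Sigma_L+R_L-Z^{(2)} .
\]
Then $\langle R_L\rangle=O(1/L)$. By Steps 1 and 2, $Q_L$ has poles only on hyperplanes $\beta\cdot A+l/b=0$ with $l=L+O(1)$, and $E_{\nu,n}=0$ with $\max|\nu_i|=L+O(1)$. A bounded number of these occur. Each has the form $1+\lambda(A)/L=0$, where $\lambda$ is a real linear form with bounded coefficients. Since $Q_L\to0$ along generic rays, $Q_L(LA)\prod_\lambda(1+\lambda(A))$ is a polynomial of bounded degree.

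The directions of the vectors $\nu$ that occur accumulate only at the directions of roots. So there is a ball in $i\R^N$ on which $|\nu\cdot A|\gg|\nu|$ for all these $\nu$ and for all roots. On this ball, each of the $O(L)$ terms of $\Sigma_L(LA)+R_L(LA)$ is $O(L^{-2})$, except for a bounded number that are $O(L^{-1})$. Also $Z^{(2)}(LA)=O(L^{-1})$ there. The coefficients of the polynomial are therefore $O(1/L)$. As $|1+\lambda(ia)|\ge1$, we get $Q_L(ia)\ll L^{-1}(1+|a|)^{C}$ on $\R^N$ with $C$ fixed. Hence $\langle Q_L\rangle\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: deformation in $b$.} Let $\varpi(z)=(z+b)(z+b^{-1})$ and
\[
D(A)=\prod_\alpha\prod_{r,s\ge0}\frac{1+\mu/\varpi(\kappa_{r,s})}{1+\mu/\varpi(\kappa_{r,s}+\alpha\cdot A)} .
\]
At $b=1$ and $\mu=m^2$, formula \eqref{eq:pestun} reads $Z_N=H(m)^{1-N^2}\langle D|\Zi|^2\rangle$. Replacing $\Zi$ by $\tilde Z$ changes $\log Z_N$ by $m^2$ times a harmonic function, which does not affect \eqref{eq:CH}. Expand
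\[
\log\langle D|\tilde Z|^2\rangle=\mu G_1+\mu^2G_2+\dots=\delta F_1+\delta^2F_2+\cdots .
\]
The coefficients of these series in $q,\bar q$ are smooth near $b=1$. Indeed, $\Zi$ is regular there, and by Lemma~\ref{lem:SB} its poles stay away from $i\R^N$. Since $\log H(m)=-\frac12\zeta(3)m^4+O(m^6)$, at $b=1$ we have
\[
\cH_N=12(N^2-1)\zeta(3)+24G_2,\qquad \cC_N=\tfrac12\Delta_\tau G_1 .
\]
Moreover $F_1=-(b-b^{-1})G_1$ and $F_2=-G_1+(b-b^{-1})^2G_2$. Let primes denote derivatives in $\log b$ at $b=1$. Then
\begin{equation}\label{eq:primes}
F_1'=-2G_1,\qquad F_1'''=-2G_1-6G_1'',\qquad F_2''=-G_1''+8G_2 .
\end{equation}

Put $\phi_k(\kappa)=\sum_\alpha((\kappa+\alpha\cdot A)^{-k}-\kappa^{-k})$, which is $O(|a|^2\kappa^{-k-2})$. From $\varpi(z)+\mu=(z+b+\delta)(z+b^{-1}-\delta)$ we get
\[
\log D=-\delta\sum_{r\ge1}\big(\phi_1(rb)-\phi_1(r/b)\big)+\delta^2\sum_{\substack{r,s\ge0\\(r,s)\ne0}}\eta_r\eta_s\phi_2(\kappa_{r,s})+O(\delta^3).
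\]
Here $\phi_1(rb)=f_{r,0}-N(N-1)/(rb)$, and $-\phi_1(r/b)=f_{0,r}+N(N-1)b/r$ by \eqref{eq:f0}. Let $f=\sum_{r\ge0,\,s\in\Z}\eta_rq_xf_x$, with these constants included in the terms with $rs=0$. For $b^2\notin\Q$, Proposition~\ref{prop:inst} gives $F_1=-\langle f\rangle$ and
\begin{equation}\label{eq:F2}
\begin{split}
F_2={}&\frac12\Cov(f,f)+\frac12\sum_{\substack{r,r'\ge0,\ r+r'>0\\ ss'>0}}\eta_r\eta_{r'}q_xq_{x'}\langle h_{x,x'}\rangle\\
&+b\sum_{r\ge1,\ s\ne0}q_x\langle f_x\rangle+\sum_{\substack{r,s\ge0\\(r,s)\ne0}}\eta_r\eta_s\langle\phi_2(\kappa_{r,s})\rangle .
\end{split}
\end{equation}

\emph{Step 2: the first order.} Direct differentiation gives $\Delta_\tau\theta_x=t\partial_t^2(t\theta_x)$. So $b\theta_x(b^2t)$ is annihilated by $(b\partial_b)^2-1-4\Delta_\tau$, as are the functions $b^{\pm1}$. By \eqref{eq:rank1} the same holds for $F_1$. With \eqref{eq:primes} this gives $6G_1''=F_1'-F_1'''=8\Delta_\tau G_1=16\,\cC_N$. Therefore
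\begin{equation}\label{eq:reduce}
\cH_N=12(N^2-1)\zeta(3)+8\,\cC_N+3F_2'' .
\end{equation}
The function $t\psi(t)$ is a polynomial in $1/(1+t)$, so $\tilde\psi:=t\partial_t^2(t\psi)\ll t(1+t)^{-3}$. Integrating by parts in \eqref{eq:rank1} and summing, we find
\begin{equation}\label{eq:DF1}
\Delta_\tau F_1=-\frac1{2b}\int_0^\infty\tilde\psi(t/b^2)\,\theta(t)\,dt,\qquad \theta(t)=\sum_{x\in\Z^2}\theta_x(t)=\sum_{p\in\Z\tau+\Z}e^{-\pi t|p|^2/y}.
\end{equation}
In particular, the series $\cC_N=-\frac14\Delta_\tau F_1'$ converges absolutely and is modular invariant.

\emph{Step 3: unfolding.} We claim that
\[
\mathcal L(b)=\frac{b^2}{12}\int_{\R_+^3}B(t)\,\Theta(b^2t)\,dt=\frac1{12}\int_{\R_+^3}b^{-4}B(t/b^2)\,\Theta(t)\,dt
\]
differs from $F_2$ by terms independent of $b$. The contribution of $(\br,\bs)=0$ is such a term.

The group $\Gamma=\mathrm{GL}_2(\Z)$ acts by $(t,\br,\bs)\mapsto(\gamma t\gamma^T,\gamma^{-T}\br,\gamma\bs)$. This action preserves $\Theta_{\br,\bs}(t)$ and is compatible with our choice of cusps. The translates of $\R_+^3$ are the triangles of the Farey tessellation of $\cP$. The stabilizer of $\R_+^3$ has order $12$ and permutes the $t_k$. Since $B$ is symmetric, each triangle $\gamma\R_+^3$ carries a well-defined function $B(\gamma^{-1}t\gamma^{-T})$ on $\cP$. For an edge $e$ with a chosen side, let $J_e$ be the function of the adjacent triangle on that side minus the function of the other adjacent triangle. For the edge $t_{12}=0$ and the side $\cP^+$, \eqref{eq:jump} says that $J_e=J$.

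Fix $t\in\R_+^3$ and a cusp $c$. The triangles with vertex $c$ form a doubly infinite sequence. For $c=(1,0)$ their functions are the translates of $B$ under $\xi\mapsto\xi+n$. By \eqref{eq:bounds}, these tend to $K_c:=K(S,V)-K(0,V)$ as $n\to\pm\infty$. Define $K_c$ for the other cusps by applying $\Gamma$. Now telescope along the two paths of triangles that lead from $\R_+^3$ to the two ends of the sequence, and average. We obtain
\begin{equation}\label{eq:telescope}
B(t)=\sum_{\substack{e\text{ separates $t$ from }c\\ c\notin e}}J_e(t)+\frac12\sum_{e\ni c}J_e(t)+K_c(t),
\end{equation}
where for each edge we choose the side containing $t$. We insert \eqref{eq:telescope} in the term $(\br,\bs)$ of $\mathcal L$, with $c$ the cusp of $(\br,\bs)$. By Lemma~\ref{lem:conv}, the resulting edge terms converge absolutely, and hence so do the cusp terms.

The edges with a chosen side form one $\Gamma$-orbit, with stabilizers of order $4$. So the edge terms unfold to
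\[
\frac{b^2}4\sum_{(\br,\bs)\ne0}\eta(\br,\bs)\int_{\cP^+}J(t)\,\Theta_{\br,\bs}(b^2t)\,dt .
\]
For $\br\ne0$, combining $\pm(\br,\bs)$ gives the weight $\frac12\eta_{r_1}\eta_{r_2}$ to the integral with $r_1,r_2\ge0$. By \eqref{eq:rank2}, the terms with $\br=0$ give $\frac12\sum_{s,s'\ge1}\Cov(f_{0,s},f_{0,s'})$. Applying \eqref{eq:rank2} to the others as well, we obtain exactly the first line of \eqref{eq:F2}.

The cusps also form one orbit, and the stabilizer of $c=(1,0)$ is $\{\pm1\}^2\ltimes\Z$. So the cusp terms unfold to
\[
\frac{b^2}4\sum\int_{0<\xi<1}\big(K(S,V)-K(0,V)\big)\,\Theta_{\br,\bs}(b^2t)\,dt ,
\]
summed over the nonzero pairs with $r_1=0$ and with $r_2\ne0$ or $s_2=0$.

Suppose first that $r_2s_2\ne0$. We may take $r_2>0$ at the cost of a factor $2$. Put $x=(r_2,s_2)$. Then $\sum_{s_1}\int_0^1\Theta_{\br,\bs}\,d\xi=\theta_x(S)$ and $\int_0^\infty K(S,V)\,dV=2\psi(S)$. Also $\int_0^\infty\theta_x\,dS=q_x/r_2$ and $\psi(0)=N(N-1)$. By \eqref{eq:rank1}, these terms give
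\[
\sum_{r\ge1,\ s\ne0}q_x\Big(b\langle f_x\rangle-\frac{N(N-1)}r\Big).
\]
Suppose now that $s_2=0$, and put $r=|r_2|$, $s=|s_1|$, and $I^\circ=I-I(0)$. We have
\[
K(S,V)-K(0,V)=\frac2{S^2}\int_0^\infty\lambda I^\circ(\lambda)e^{-\lambda/S-\lambda Y}d\lambda .
\]
The integrals over $S$ and $Y$ separate and are elementary. They show that $b^2$ times the integral over $0<\xi<1$ equals
\[
2\pi y\int_0^\infty I^\circ(\lambda)e^{-\kappa_{r,s}\sqrt{4\pi y\lambda}}\,d\lambda
=\int_0^\infty v\,e^{-\kappa_{r,s}v}I^\circ\Big(\frac{v^2}{4\pi y}\Big)dv=\langle\phi_2(\kappa_{r,s})\rangle .
\]
In the last step we used $\sum_\alpha\langle e^{-v\alpha\cdot A}\rangle=I(v^2/4\pi y)$, which follows from \eqref{eq:W}. Each $(r,s)$ arises $4\eta_r\eta_s$ times. Thus the cusp terms give the second line of \eqref{eq:F2}, up to terms independent of $b$. This proves the claim, order by order in $q$ and $\bar q$, for $b^2\notin\Q$.

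By Lemma~\ref{lem:conv}, the terms of the unfolded series are holomorphic in $b$ near $1$ and have a summable majorant. So the claim extends to all $b$ near $1$ by continuity. We may also differentiate term by term, and the differentiated series converges absolutely by Cauchy's estimate. On $b^{-4}B(t/b^2)$ the operator $b\partial_b$ acts as $-2(\cD+2)$. Hence
\[
3F_2''=3\mathcal L''=\int_{\R_+^3}\Theta(t)\,(\cD+2)^2B(t)\,dt ,
\]
and \eqref{eq:reduce} becomes \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:laplace}]
We use the identity $\Delta_\tau\Theta=\Delta_t\Theta$ \cite{GV,GRV} and apply Green's formula on the triangle at fixed $V$. The integrals converge by Lemma~\ref{lem:conv}. The cusps contribute nothing: as $S\to0$, the functions $B$ and $S\partial_SB$ are $O(S)$, the functions $\Theta$ and $S\partial_S\Theta$ are $O(1/S)$, and the horocycle has length $O(S)$. The three edges contribute equally. The function $\Theta$ is even in $t_{12}$ and equals $\theta(t_{11})\theta(t_{22})$ at $t_{12}=0$. With \eqref{eq:jump}, we obtain
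\begin{equation}\label{eq:green}
\begin{split}
\Delta_\tau\mathcal L={}&\frac{b^2}{12}\int_{\R_+^3}\Delta_tB(t)\,\Theta(b^2t)\,dt\\
&+\frac{b^2}8\iint_{\R_+^2}t_{11}t_{22}\frac{\partial J}{\partial t_{12}}\Big|_{t_{12}=0}\theta(b^2t_{11})\,\theta(b^2t_{22})\,dt_{11}\,dt_{22}.
\end{split}
\end{equation}

Let $g_2$ be the coefficient of $w^2$ in $g$. Then
\[
\frac{\partial J}{\partial t_{12}}\Big|_{t_{12}=0}=\iint_{\R_+^2}\lambda_1^2\lambda_2^2\,g_2(t_{11}\lambda_1,t_{22}\lambda_2)\,e^{-\lambda_1-\lambda_2}\,d\lambda_1\,d\lambda_2 ,
\]
as one checks on the Gaussians used in the proof of Lemma~\ref{lem:laplace}. The translation-invariant antisymmetric functions of level $2$ are the multiples of $Q\Pi$, where $Q=\frac1{2N}\sum_{i<j}(\partial_i^*-\partial_j^*)^2$. The commutation relations give $(Q\Pi,Q\Pi)=(N^2-1)/2$ and $[W(u,v),Q]=u\partial_vW(u,v)$. So $(\Pi,W(u,v)Q\Pi)=u^2\dot I(uv)$ with $\dot I=dI/d\lambda$, and
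\[
g_2=\frac2{N^2-1}\,\dot I(\lambda_1)\,\dot I(\lambda_2).
\]
Since $t\int_0^\infty\lambda^2\dot I(t\lambda)e^{-\lambda}d\lambda=\tilde\psi(t)$, formula \eqref{eq:DF1} shows that the second line of \eqref{eq:green} equals $(\Delta_\tau F_1)^2/(N^2-1)$. Now apply $3(b\partial_b)^2$ at $b=1$, where $F_1=0$ and $\Delta_\tau F_1'=-4\,\cC_N$.
\end{proof}

\end{document}
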